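\documentclass{amsart}

\usepackage{amsmath, amssymb, hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\numberwithin{equation}{section}

\newcommand{\prend}{\hfill $\Box$}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}

\begin{document}

\title{Variance and almost Euclidean subspaces without nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paouris and Valettas proved that a normed space whose norm has normalized Gaussian variance $\beta$ contains
$(1+\varepsilon)$-Euclidean subspaces of dimension $c\log\frac1\beta/\log\frac1\varepsilon$. We obtain this
theorem by integrating the triangle inequality over a ball. No net, tail estimate or union bound is needed.
We also give short proofs of their small deviation inequality for log-concave measures and of two of their
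estimates on the Grassmannian.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the variance form of Dvoretzky's theorem. Let
$X=(\mathbb R^n,\|\cdot\|)$ be a normed space, let $Z$ be a standard Gaussian vector in $\mathbb R^n$ and put
\begin{align*}
\beta=\beta(X)=\frac{{\rm Var}\|Z\|}{(\mathbb E\|Z\|)^2}.
\end{align*}
The theorem, due to Paouris and Valettas \cite[Theorem 3.1]{PV}, says that $X$ has a subspace of dimension
$k\gr c\log\frac1\beta/\log\frac1\varepsilon$ whose Banach--Mazur distance from $\ell_2^k$ is less than
$1+\varepsilon$. Since $\beta\ls C/\log n$ in John's position \cite[Proposition 3.3]{PV}, it implies the theorem of
Dvoretzky \cite{Dvo}.

The proof in \cite{PV} follows the pattern of Milman's \cite{Mil}, with Chebyshev's inequality in place of
concentration of measure. A net of the sphere is constructed by a packing argument. The norm is controlled at each
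point of the net, and a union bound is taken. The estimate is then extended to the sphere in two stages, the upper
bound being needed for the lower one. Recently Klartag and Moshe \cite{KM} showed that $n\gr
(C/\varepsilon)^{(k+1)/2}|\log\varepsilon|$ already guarantees a $(1+\varepsilon)$-Euclidean subspace of dimension
$k$. As $\beta\gr c/n$ \cite[Lemma 4.1]{PV}, this stronger result gives a second route to the theorem. It also uses
a net and a union bound, together with the Brunn--Minkowski inequality in a space of operators, and its random
subspace is not Haar distributed.

We replace all of these steps by one observation. If $N$ is a seminorm on $\mathbb R^k$ and
$D(x)=|N(x)-\|x\|_2|$, then
\begin{align*}
D(x)\ls D(x+y)+D(y)+2\|y\|_2 .
\end{align*}
Integration over a small ball of vectors $y$ bounds the maximum of $D$ on the sphere by its mean, with no prior
information on the Lipschitz constant of $N$. For $N$ coming from a Gaussian matrix, the expectation of that mean is
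at most $\sqrt\beta$, and the theorem follows. The same bound treats Haar distributed subspaces directly, whereas
\cite[\S 3.2]{PV} needs an additional estimate for the singular values of a Gaussian matrix.

The ideas behind this argument have a history. Proving Dvoretzky's theorem through an integral measure of the
oscillation of the norm goes back to Szankowski \cite{Sz} and Figiel \cite{F}. Comparisons between the integral and
uniform distances of support functions, with better exponents than ours, are due to Vitale \cite{Vit} and to Groemer
and Schneider \cite{GS}. Writing an arbitrary point as a difference of two typical points is the device of Steinhaus
\cite{St}. Our contribution is the very short way in which these ideas combine.

Section 2 sets the notation. Section 3 contains the complete proof of the theorem and of its random version, and
relies on no outside result. The other two sections are complements. In Section 4 we shorten the proof of the small
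deviation inequality for log-concave measures, which is the second theme of \cite{PV}. In Section 5 we prove the
concentration of the mean of the norm over a random subspace, and the one-sided inclusion in dimension
$\varepsilon^2/(\beta\log\frac e\varepsilon)$.

\section{Notation and background}

The Euclidean norm is $\|\cdot\|_2$, its unit ball in $\mathbb R^k$ is $B_2^k$, and $\sigma$ is the uniform
probability measure on the unit sphere. For a subspace $F$ the corresponding objects are $B_F$, $S_F$ and
$\sigma_F$. We write $|A|$ for volume, $d$ for the Banach--Mazur distance, and $\nu_{n,k}$ for the Haar probability
measure on the Grassmannian $G_{n,k}$. A Gaussian matrix has independent standard normal entries. The letters $c,C$
denote positive absolute constants. For $X=(\mathbb R^n,\|\cdot\|)$ we set
\begin{align*}
M=\int_{S^{n-1}}\|\theta\|\,d\sigma,\qquad M_F=\int_{S_F}\|\theta\|\,d\sigma_F,\qquad
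b=\max_{\theta\in S^{n-1}}\|\theta\|,\qquad k(X)=n\frac{M^2}{b^2}.
\end{align*}
We have $Z=R\Theta$, where $R=\|Z\|_2$ is independent of the uniformly distributed direction $\Theta$. In
particular $\mathbb E\|Z\|=M\,\mathbb ER$. Also, a uniform point on the sphere of a Haar distributed subspace is
uniform on $S^{n-1}$.

The remaining facts are used only in Sections 4 and 5. A probability measure $\mu$ on $\mathbb R^n$ is log-concave if
\begin{align}\label{eq:lc}
\mu(\lambda A+(1-\lambda)B)\gr\mu(A)^\lambda\mu(B)^{1-\lambda},\qquad 0<\lambda<1,
\end{align}
for all compact sets $A,B$, and hence for all open ones. Let $\gamma_n$ be the law of $Z$ and $\Phi$ the standard
normal distribution function. Ehrhard's inequality \cite{Ehr} states that for nonempty open convex sets $A,B$,
\begin{align}\label{eq:ehr}
\Phi^{-1}\big(\gamma_n(\lambda A+(1-\lambda)B)\big)\gr
\lambda\Phi^{-1}(\gamma_n(A))+(1-\lambda)\Phi^{-1}(\gamma_n(B)).
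\end{align}
Finally, if $f$ is $L$-Lipschitz on $\mathbb R^n$, then by \cite[Theorem 5.5]{BLM}
\begin{align}\label{eq:conc}
\mathbb E\exp\big(s(f(Z)-\mathbb Ef(Z))\big)\ls\exp(s^2L^2/2),\qquad s\in\mathbb R.
\end{align}

\section{A proof of the variance form of Dvoretzky's theorem by averaging}

Here is the theorem, with explicit constants.

\begin{theorem}\label{thm:main}
Let $X=(\mathbb R^n,\|\cdot\|)$, let $\beta=\beta(X)$ and let $0<\varepsilon<1$. For every integer $k\gr1$ with
\begin{align}\label{eq:hyp}
\sqrt\beta\ls(\varepsilon/18)^{k+1}
\end{align}
there is a $k$-dimensional subspace $F$ of $X$ with $d(F,\ell_2^k)<1+\varepsilon$. In particular, $X$ always has a
subspace at distance less than $1+\varepsilon$ from $\ell_2^k$ for some
\begin{align*}
k\gr\frac{\log(1/\beta)}{6\log(18/\varepsilon)}.
\end{align*}
\end{theorem}

The proof rests on the following deterministic estimate.

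\begin{lemma}\label{lem:avg}
Let $N$ be a seminorm on $\mathbb R^k$ and let $0<\delta\ls1/2$. Then
\begin{align*}
\max_{S^{k-1}}|N-1|\ls2\delta+2\left(\frac2\delta\right)^k\int_{S^{k-1}}|N-1|\,d\sigma .
\end{align*}
\end{lemma}

\noindent{\it Proof.} Put $D(x)=|N(x)-\|x\|_2|$ and $B=B_2^k$. For $x\in S^{k-1}$ and $y\in\delta B$, the triangle
inequality gives
\begin{align*}
D(x)\ls D(x+y)+N(y)+\|y\|_2\ls D(x+y)+D(y)+2\delta .
\end{align*}
Average over $y\in\delta B$. The balls $x+\delta B$ and $\delta B$ lie in $2B$ and have disjoint interiors, so
\begin{align*}
D(x)\ls2\delta+\frac1{|\delta B|}\int_{2B}D(z)\,dz\ls2\delta+\frac{|2B|}{|\delta B|}\cdot2\int_{S^{k-1}}D\,d\sigma,
\end{align*}
where the last step uses the homogeneity of $D$. \prend

\medskip

\noindent{\it Proof of Theorem \ref{thm:main}.} Let $G$ be an $n\times k$ Gaussian matrix and
$N(x)=\|Gx\|/\mathbb E\|Z\|$. For each unit vector $\theta$, the vector $G\theta$ has the law of $Z$. Hence
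\begin{align*}
\mathbb E\int_{S^{k-1}}|N-1|\,d\sigma=\mathbb E\left|\frac{\|Z\|}{\mathbb E\|Z\|}-1\right|\ls\sqrt\beta .
\end{align*}
Fix a $G$ for which the integral is at most $\sqrt\beta$. By \eqref{eq:hyp} and Lemma \ref{lem:avg} with
$\delta=\varepsilon/9$, we have $|N-1|\ls3\delta=\varepsilon/3$ on $S^{k-1}$. Thus $G$ is injective, and
$F=G(\mathbb R^k)$ satisfies $d(F,\ell_2^k)\ls\frac{3+\varepsilon}{3-\varepsilon}<1+\varepsilon$.

For the last assertion, \eqref{eq:hyp} reads $k+1\ls L:=\log(1/\beta)/(2\log(18/\varepsilon))$. If $L>3$, take
$k=\lfloor L\rfloor-1\gr L/3$. Otherwise any line will do. \prend

\begin{remarks}
(i) For $\varepsilon\ls1/2$ we have $6\log(18/\varepsilon)\ls32\log(1/\varepsilon)$, so we obtain
\cite[Theorem 3.1]{PV} with $c=1/32$. For $\varepsilon$ close to $1$, the factor $\log\frac1\varepsilon$ in that
statement has to be read as $\log\frac C\varepsilon$, because $k$ cannot exceed $n$. The proof in \cite{PV} takes
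$\varepsilon<1/3$.

\smallskip

\noindent(ii) The variance entered only as an upper bound for the mean absolute deviation of $\|Z\|$. Theorem
\ref{thm:main} therefore holds with $\sqrt\beta$ replaced by the smaller quantity
$\mathbb E\big|\|Z\|-\mathbb E\|Z\|\big|/\mathbb E\|Z\|$.
\end{remarks}

\subsection{Random subspaces}

Applying the lemma inside a Haar distributed subspace gives the probabilistic form of the theorem
\cite[\S 3.2]{PV}.

\begin{proposition}\label{prop:random}
For $1\ls k\ls n$ and $0<\varepsilon<1$,
\begin{align*}
\nu_{n,k}\left(\left\{F:\max_{\theta\in S_F}\left|\frac{\|\theta\|}{M}-1\right|>\frac\varepsilon3\right\}\right)
\ls\left(\frac{18}{\varepsilon}\right)^{k+1}\sqrt\beta .
\end{align*}
If $k\ls\log(1/\beta)/(8\log(18/\varepsilon))$, the right-hand side is at most $\beta^{1/4}\ls e^{-5k}$.
\end{proposition}

\noindent{\it Proof.} Let $I(F)=\int_{S_F}\big|\|\theta\|/M-1\big|\,d\sigma_F$. Since $\|\Theta\|/M$ is the
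conditional expectation of $\|Z\|/\mathbb E\|Z\|$ given $\Theta$,
\begin{align*}
\int_{G_{n,k}}I\,d\nu_{n,k}=\mathbb E\left|\frac{\|\Theta\|}{M}-1\right|
\ls\mathbb E\left|\frac{\|Z\|}{\mathbb E\|Z\|}-1\right|\ls\sqrt\beta .
\end{align*}
By Lemma \ref{lem:avg} with $\delta=\varepsilon/9$, each $F$ in the exceptional set has
$I(F)>(\varepsilon/18)^{k+1}$. Markov's inequality gives the first claim. Under the assumption of the second,
$(18/\varepsilon)^{k+1}\ls(18/\varepsilon)^{2k}\ls\beta^{-1/4}$, and $18^2>e^5$. \prend

\section{Small deviation estimates}

The next inequality is \cite[Theorem 5.6]{PV}, where the bound is $\frac12e^{-t/16}$. The proof there differentiates
the distribution function at the median and estimates the derivative by Markov's inequality. We keep that use of
Markov's inequality, but apply \eqref{eq:lc} just once, in the manner of Borell's lemma \cite{Bor}. No density is
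needed.

\begin{theorem}\label{thm:sd}
Let $\mu$ be a log-concave probability measure on $\mathbb R^n$, let $\psi\in L_1(\mu)$ be a convex function on
$\mathbb R^n$ with median $m$, and let $a=\int|\psi-m|\,d\mu$. Then for all $t>0$,
\begin{align*}
\mu(\{\psi<m-ta\})\ls\frac12\left(\frac23\right)^{t/4}\ls\frac12e^{-t/10}.
\end{align*}
\end{theorem}

\noindent{\it Proof.} We may assume $a>0$. Let $A=\{\psi<m-ta\}$, $B=\{\psi<m+4a\}$ and $\lambda=4/(4+t)$. Markov's
inequality gives $\mu(B)\gr3/4$. By convexity $\lambda A+(1-\lambda)B\subseteq\{\psi<m\}$, and the latter set has
measure at most $1/2$. So \eqref{eq:lc} yields $\mu(A)^\lambda(3/4)^{1-\lambda}\ls1/2$, which is the
assertion. \prend

\medskip

For $\mu=\gamma_n$, inserting the same sets in \eqref{eq:ehr} gives
$\Phi^{-1}(\gamma_n(A))\ls-\frac t4\Phi^{-1}(3/4)\ls-t/6$. Therefore
\begin{align}\label{eq:gsd}
\gamma_n(\{\psi<m-ta\})\ls\Phi(-t/6)\ls\tfrac12e^{-t^2/72}.
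\end{align}
This is the Gaussian inequality of \cite{PVsd}, as quoted in \cite[Theorem 5.1]{PV}. A related combination of the
inequalities of Ehrhard and Chebyshev appears in \cite[Proposition 2.6]{BNU}, and sharp versions can be found in
\cite{Val,HTW}.

\section{Estimates on the Grassmannian}

\subsection{The mean of the norm on a random subspace}

The following result is \cite[Theorem 4.6]{PV}. Its proof in the full range of parameters \cite[\S 6.2]{PV} uses
concentration on $SO(n)$. We deduce it from \eqref{eq:conc} by conditioning, a known way of comparing Haar and Gaussian
matrices; see Tropp \cite{Tr}.

\begin{theorem}\label{thm:MF}
For $1\ls k\ls n$ and $t>0$, each of the sets $\{F:M_F>(1+t)M\}$ and $\{F:M_F<(1-t)M\}$ has $\nu_{n,k}$-measure at
most $\exp(-t^2k\,k(X)/\pi)$.
\end{theorem}

\noindent{\it Proof.} Let $G$ be an $n\times k$ Gaussian matrix, let $F=G(\mathbb R^k)$, and put
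$f(G)=\int_{S^{k-1}}\|G\theta\|\,d\sigma/\mathbb E\|Z\|$. Then $\mathbb Ef=1$. Since
$\int\|T\theta\|_2\,d\sigma\ls\|T\|_{\rm HS}/\sqrt k$ and $\mathbb ER\gr\sqrt{2n/\pi}$, the function $f$ is
$L$-Lipschitz for the Hilbert--Schmidt norm, with
\begin{align*}
L^2=\frac{b^2}{k(\mathbb E\|Z\|)^2}\ls\frac{\pi}{2k\,k(X)}.
\end{align*}
Fix $\theta\in S^{k-1}$. The law of $G$ is invariant under left multiplication by $O(n)$. Hence the pair
$(F,G\theta/\|G\theta\|_2)$ is independent of $\|G\theta\|_2$, and it consists of a Haar distributed subspace and a
uniform point on its sphere. It follows that $\mathbb E(\|G\theta\|\mid F)=M_F\,\mathbb ER$, and so
$\mathbb E(f\mid F)=M_F/M$. By Jensen's inequality and \eqref{eq:conc},
\begin{align*}
\mathbb Ee^{s(M_F/M-1)}\ls\mathbb Ee^{s(f-1)}\ls e^{s^2L^2/2}.
\end{align*}
Apply Markov's inequality with $s=\pm t/L^2$. \prend

\subsection{The one-sided inclusion}

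We end with part (ii) of \cite[Theorem 4.7]{PV}, written for sections instead of projections; the other parts of
that theorem are not treated here. The original proof passes through negative moments of the norm and the dimension
lift of Klartag and Vershynin \cite{KV}. The decomposition $x=(x+y)-y$ of Section 3 makes both unnecessary.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that, for $0<\varepsilon<1$ and $1\ls k\ls n$ with
$k\ls c\varepsilon^2/(\beta\log\frac e\varepsilon)$,
\begin{align*}
\nu_{n,k}\big(\{F:\|x\|\gr(1-\varepsilon)M\ \text{for all}\ x\in S_F\}\big)\gr1-e^{-c\varepsilon^2/\beta}.
\end{align*}
\end{theorem}

\noindent{\it Proof.} Normalize so that $M=1$, and put
\begin{align*}
\eta=\varepsilon/4,\qquad u=\eta^2/\beta,\qquad r=1+\sqrt{u/k},\qquad\delta=\eta/r.
\end{align*}
The hypothesis says that $k\log\frac e\varepsilon\ls16cu$, so we may assume $u\gr16$. Let
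$W=\{z:\|z\|<(1-\eta)\|z\|_2\}$. We claim that $F$ has the required property whenever
\begin{align}\label{eq:good}
M_F\ls r\qquad\text{and}\qquad\sigma_F(W\cap S_F)<\tfrac12(\delta/2)^k .
\end{align}
Indeed, fix $x\in S_F$. The mean of $\|y\|$ on $\delta B_F$ is at most $\delta r=\eta$, so $\|y\|\ls2\eta$ on at
least half of this ball. On the other hand $|W\cap2B_F|<\frac12|\delta B_F|$, so $x+y\in W$ on less than half of it.
Choose $y\in\delta B_F$ with $\|y\|\ls2\eta$ and $x+y\notin W$. Then
\begin{align*}
\|x\|\gr\|x+y\|-\|y\|\gr(1-\eta)(1-\delta)-2\eta\gr1-\varepsilon .
\end{align*}

It remains to estimate the probability of \eqref{eq:good}. The norm dominates a linear functional of Euclidean norm
$b$, so $\sqrt n\gr\mathbb E\|Z\|\gr b\sqrt{2/\pi}$ and $k(X)\gr2/\pi$. By Theorem \ref{thm:MF}, the first condition
fails with probability at most $e^{-u/5}$. By Markov's inequality, the second fails with probability at most
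$2(2r/\eta)^kp$, where $p=\mathbb P(\Theta\in W)$.

To bound $p$, note that $\mathbb P(R\ls(1+\eta/2)\mathbb ER)\gr\eta/3$, again by Markov's inequality. Let $m$ be a
median of $\|Z\|$ and $a=\mathbb E\big|\|Z\|-m\big|$. A median minimizes the mean absolute deviation, so
$|m-\mathbb E\|Z\||\ls a\ls\eta\,\mathbb E\|Z\|/\sqrt u$. The independence of $R$ and $\Theta$, the bound $u\gr16$ and
\eqref{eq:gsd} now give
\begin{align*}
\frac\eta3\,p\ls\mathbb P\left(\|Z\|<\Big(1-\frac\eta2\Big)\mathbb E\|Z\|\right)
\ls\mathbb P\left(\|Z\|<m-\frac{\sqrt u}{4}\,a\right)\ls\frac12e^{-u/1152}.
\end{align*}
Since $r^k\ls e^{\sqrt{ku}}$, the probability that \eqref{eq:good} fails is at most
\begin{align*}
e^{-u/5}+\exp\left(\log\frac3\eta+k\log\frac2\eta+\sqrt{ku}-\frac u{1152}\right).
\end{align*}
By the hypothesis, the first three terms in the last exponent add up to at most $C\sqrt c\,u$, and $u\gr1/(16c)$.
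For $c$ small enough the total is therefore at most $2e^{-u/2000}\ls e^{-16cu}=e^{-c\varepsilon^2/\beta}$. \prend

\begin{thebibliography}{BNU26}

\bibitem[BLM13]{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\newblock {\em Concentration inequalities}.
\newblock Oxford University Press, Oxford, 2013.

\bibitem[BNU26]{BNU}
D.~Bilyk, S.~Neumayer, and T.~Ullrich.
\newblock The small ball problem for the Brownian sheet: sharp bounds via entropy numbers in $L_\infty$.
\newblock arXiv:2611.09495, 2026.

\bibitem[Bor74]{Bor}
C.~Borell.
\newblock Convex measures on locally convex spaces.
\newblock {\em Ark. Mat.}, 12:239--252, 1974.

\bibitem[Dvo61]{Dvo}
A.~Dvoretzky.
\newblock Some results on convex bodies and Banach spaces.
\newblock In {\em Proc. Internat. Sympos. Linear Spaces (Jerusalem, 1960)}, pages 123--160, 1961.

\bibitem[Ehr83]{Ehr}
A.~Ehrhard.
\newblock Sym\'etrisation dans l'espace de Gauss.
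\newblock {\em Math. Scand.}, 53(2):281--301, 1983.

\bibitem[Fig76]{F}
T.~Figiel.
\newblock A short proof of Dvoretzky's theorem on almost spherical sections of convex bodies.
\newblock {\em Compositio Math.}, 33(3):297--301, 1976.

\bibitem[GS91]{GS}
H.~Groemer and R.~Schneider.
\newblock Stability estimates for some geometric inequalities.
\newblock {\em Bull. London Math. Soc.}, 23:67--74, 1991.

\bibitem[HTW26]{HTW}
Y.~Huang, S.~Tang, and S.~Wang.
\newblock From Cauchy to Gaussian: sharp lower deviations and Ehrhard-type inequality.
\newblock arXiv:2610.14880, 2026.

\bibitem[KM26]{KM}
B.~Klartag and S.~Moshe.
\newblock A polynomial bound in Dvoretzky's theorem.
\newblock arXiv:2610.03204, 2026.

\bibitem[KV07]{KV}
B.~Klartag and R.~Vershynin.
\newblock Small ball probability and Dvoretzky's theorem.
\newblock {\em Israel J. Math.}, 157:193--207, 2007.

\bibitem[Mil71]{Mil}
V.~D. Milman.
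\newblock A new proof of A.~Dvoretzky's theorem on cross-sections of convex bodies.
\newblock {\em Funkcional. Anal. i Prilo\v zen.}, 5(4):28--37, 1971.

\bibitem[PV17]{PV}
G.~Paouris and P.~Valettas.
\newblock Variance estimates and almost Euclidean structure.
\newblock arXiv:1703.10244, 2017.

\bibitem[PV18]{PVsd}
G.~Paouris and P.~Valettas.
\newblock A Gaussian small deviation inequality for convex functions.
\newblock {\em Ann. Probab.}, 46(3):1441--1454, 2018.

\bibitem[Ste20]{St}
H.~Steinhaus.
\newblock Sur les distances des points dans les ensembles de mesure positive.
\newblock {\em Fund. Math.}, 1:93--104, 1920.

\bibitem[Sza74]{Sz}
A.~Szankowski.
\newblock On Dvoretzky's theorem on almost spherical sections of convex bodies.
\newblock {\em Israel J. Math.}, 17:325--338, 1974.

\bibitem[Tro12]{Tr}
J.~A. Tropp.
\newblock A comparison principle for functions of a uniformly random subspace.
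\newblock {\em Probab. Theory Related Fields}, 153:759--769, 2012.

\bibitem[Val17]{Val}
P.~Valettas.
\newblock On the tightness of Gaussian concentration for convex functions.
\newblock arXiv:1706.09446, 2017.

\bibitem[Vit85]{Vit}
R.~A. Vitale.
\newblock $L_p$ metrics for compact, convex sets.
\newblock {\em J. Approx. Theory}, 45:280--287, 1985.

\end{thebibliography}

\end{document}
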